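\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\gev}{\mathfrak g_{\bar 0}}
\newcommand{\godd}{\mathfrak g_{\bar 1}}
\newcommand{\bk}{\mathbf k}
\newcommand{\Sym}{\mathbf S}
\newcommand{\Ber}{\mathcal B}
\newcommand{\dBer}{\widetilde{\mathcal B}}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{A Berezin integral and duality for graded Lie algebras}
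\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poincar\'e duality for Lie algebras, due to Koszul and Hazewinkel, has a graded counterpart. In the form given by Lazarev and Tang, it says that the dualizing complex of a finite-dimensional graded Lie algebra $\g$ is quasi-isomorphic to a line on which $\g$ acts by the adjoint supertrace, and that an explicit cochain, the deformed Berezinian, represents its cohomology. We give a short proof of the whole statement, using only the Poincar\'e--Birkhoff--Witt theorem. It rests on one linear functional, a Berezin integral on Chevalley--Eilenberg cochains, which both detects the cohomology class and reads off the action on it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Duality for modules over an augmented algebra $A$ over a field $\bk$ is governed by the right $A$-module $\RHom_A(\bk,A)$, known as the dualizing complex. When $A$ is the enveloping algebra $\U(\g)$ of a Lie algebra, this is the Chevalley--Eilenberg (CE) complex $\CE^\bullet(\g,\U(\g))$. If $\g$ is ungraded and finite-dimensional, its cohomology is a line in the top degree, and a glance at the last differential shows that $\g$ acts on this line by the trace of the adjoint representation. This underlies the duality theorems of Koszul \cite{Kos} and Hazewinkel \cite{Haz}.

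Once $\g$ has odd elements, there is no last differential to look at. The answer is nevertheless the same, with the supertrace in place of the trace. For Lie superalgebras, the identification of $\Ext_{\U(\g)}(\bk,\U(\g))$ with a Berezinian module goes back to Chemla \cite{Che}, who worked in the wider setting of Lie--Rinehart superalgebras. The main theorem of Lazarev and Tang \cite[Theorem 5.11]{LT} determines the dualizing complex of a $\mathbb Z$-graded Lie algebra as a differential graded (dg) module and also exhibits a generating cocycle, the deformed Berezinian $\dBer$. Their proof applies homological perturbation theory, transfers the module structure to an $A_\infty$-module structure on a line, and then extracts the supertrace from an expansion involving the Gutt star product and two perturbation series.

We reprove their result in full (Theorem \ref{thm:main}) by borrowing the last differential from the \emph{even part} $\gev$ of $\g$. Evaluate a cochain on the top exterior power of $\gev$. In the resulting element of $\U(\g)$, take the coefficient of the product of all odd basis vectors. This coefficient lies in $\U(\gev)$; apply to it the trace character of $\gev$. We call the number so obtained the integral of the cochain. Coboundaries have integral zero, by the same computation as in the ungraded case. The integrals of $\dBer$ and $\dBer\cdot u$, for $u\in\gev$, depend only on the leading term of $\dBer$, and are equal to $1$ and $\str(\ad_u)$. The supertrace appears as the difference of the two terms in $vu=uv-[u,v]$. What remains is to see that $\dBer$ is closed and spans the cohomology, and this follows from two one-line operator identities.

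No spectral sequences, star products or $A_\infty$-structures occur, and no correction term of $\dBer$ is computed. We also bypass two other natural approaches. One would replace right multiplication with the adjoint action using Cartan's homotopy formula; this needs an equivariant comparison with the abelian case and a separate proof that the class is nonzero. The other would combine ungraded duality and Shapiro's lemma with the theorem of Bell and Farnsteiner \cite{BF} that $\U(\gev)\subset\U(\g)$ is a twisted Frobenius extension; this does not by itself give the cocycle.

Several ingredients are borrowed, although we prove what we need about them. The top odd coefficient $\U(\g)\to\U(\gev)$ is the Frobenius homomorphism of \cite{BF}, which was applied to ghost centres by Gorelik \cite{Gor} and to integration on supergroups by Scheunert and Zhang \cite{SZ}. The contraction of the Koszul complex comes from the homological description of the Berezinian, cf.\ \cite{Man,Cov}. The definition of $\dBer$ is that of \cite{LT}, and Lemma \ref{lem:cocycle} is a fragment of the perturbation lemma \cite{Gug}. Our contribution is the use of the Frobenius homomorphism as a functional on CE cochains, which replaces the long calculation in \cite{LT}.

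Section \ref{sec:recollection} collects the definitions entering the statement. The proof occupies Section \ref{sec:integral}, where the integral is constructed, and Section \ref{sec:dualizing}, where the theorem is deduced. Section \ref{sec:example} works through a three-dimensional example.

\subsection{Notation and conventions}
The field $\bk$ has characteristic zero, gradings are cohomological, and the Koszul sign rule is in force. We fix a finite-dimensional $\mathbb Z$-graded Lie algebra $\g$ with even part $\gev$ and odd part $\godd$, together with homogeneous bases $e_1,\dots,e_n$ of $\gev$ and $\varepsilon_1,\dots,\varepsilon_m$ of $\godd$. The corresponding dual basis of $(\g[1])^*$ consists of odd elements $x^i$ of degree $1-|e_i|$ and even elements $y^j$ of degree $1-|\varepsilon_j|$. As in \cite{LT}, put
\[
|\g|:=n-\sum_{i=1}^n|e_i|+\sum_{j=1}^m|\varepsilon_j|.
\]
For $u\in\gev$ we write $\tr_0(u)$ and $\tr_1(u)$ for the traces of $\ad_u$ on $\gev$ and on $\godd$, so that $\str(\ad_u)=\tr_0(u)-\tr_1(u)$. For $u\in\godd$ the operator $\ad_u$ is odd and $\str(\ad_u)=0$.

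Let $F_k\subset\U(\g)$ be the span of products of at most $k$ elements of $\g$, with $F_k=0$ for $k<0$. For $J\subset\{1,\dots,m\}$ let $\varepsilon_J$ be the product of the $\varepsilon_j$, $j\in J$, in increasing order. The Poincar\'e--Birkhoff--Witt (PBW) theorem says that the monomials $e_1^{k_1}\cdots e_n^{k_n}\varepsilon_J$ of length at most $k$ form a basis of $F_k$. Thus the symmetrization map $\Phi:\Sym(\g)\to\U(\g)$ from the graded symmetric algebra is an isomorphism of filtered spaces, and induces an isomorphism of algebras $\Sym(\g)\cong\operatorname{gr}\U(\g)$.

\section{Recollection: the CE complex and the deformed Berezinian}\label{sec:recollection}

Put $C^p:=\Sym^p((\g[1])^*)\otimes\U(\g)$; we call $p$ the \emph{CE degree}, to distinguish it from the total degree. The complex $\CE^\bullet(\g,\U(\g))$ is the product of the graded vector spaces $C^p$, $p\geq 0$, with the differential
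\begin{equation}\label{eq:delta}
\delta(A\otimes v)=d_{\CE}(A)\otimes v+\sum_i x^iA\otimes e_iv+(-1)^{|A|}\sum_j y^jA\otimes\varepsilon_jv.
\end{equation}
Here, if $[e_i,e_j]=\sum_k a_{ij}^ke_k$, $[e_i,\varepsilon_j]=\sum_k b_{ij}^k\varepsilon_k$ and $[\varepsilon_i,\varepsilon_j]=\sum_k c_{ij}^ke_k$, then
\begin{equation}\label{eq:dCE}
d_{\CE}=-\frac12\sum a_{ij}^kx^ix^j\frac{\partial}{\partial x^k}-\frac12\sum c_{ij}^ky^iy^j\frac{\partial}{\partial x^k}-\sum b_{ij}^kx^iy^j\frac{\partial}{\partial y^k}.
\end{equation}
The right action $(A\otimes v)\cdot u=A\otimes vu$ commutes with $\delta$. All operators below are homogeneous for the CE degree, so we may work in one $C^p$ at a time. We filter $C^p$ by the subspaces $F_kC^p:=\Sym^p((\g[1])^*)\otimes F_k$.

Use $\id\otimes\Phi$ to identify $\bigoplus_pC^p$ with the free graded commutative algebra on $x^i,y^j,e_i,\varepsilon_j$. Its generators come in $n+m$ pairs $(z_a,\theta_a)$ with $z_a$ even and $\theta_a$ odd, namely $(e_i,x^i)$ and $(y^j,\varepsilon_j)$. The product of all the odd generators is the \emph{Berezinian}
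\[
\Ber:=x^1\cdots x^n\otimes\varepsilon_1\cdots\varepsilon_m\in F_mC^n,
\]
and its total degree is $|\g|$. Let $t$ be the projection onto $\bk\Ber$ along the other monomials. Consider the operators
\[
d:=\sum_a z_a\theta_a,\qquad \Delta:=\sum_a\frac{\partial}{\partial z_a}\frac{\partial}{\partial\theta_a},
\]
where $d$ acts by left multiplication in the graded commutative algebra. Both the CE degree and the total degree are raised by one under $d$ and lowered by one under $\Delta$. Each summand squares to zero, and summands with different indices anticommute. Hence $d^2=\Delta^2=0$ and
\[
N:=d\Delta+\Delta d=\sum_a\Big(z_a\frac{\partial}{\partial z_a}+\frac{\partial}{\partial\theta_a}\circ\theta_a\Big).
\]
So $N$ multiplies a monomial by its polynomial degree in the $z_a$ plus the number of $\theta_a$ missing from it. This number is zero only for $\Ber$. Let $G$ be the operator that kills $\Ber$ and inverts $N$ on the other monomials, and set $s:=\Delta G$.

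\begin{lem}\label{lem:koszul}
We have $d\Ber=0$, $\;ds+sd=\id-t\;$ and $\;sds=s$.
\end{lem}
\begin{proof}
The first equality holds because $\Ber$ contains every $\theta_a$. Since $d^2=\Delta^2=0$, both $d$ and $\Delta$ commute with $N$, and therefore with $G$. This gives $ds+sd=NG=\id-t$ and $s^2=0$. As $st=0$, we get $sds=s(\id-t-sd)=s$.
\end{proof}

Put $\rho:=\delta-d$. For $u\in\g$ and $X\in\Sym^k(\g)$ we have $u\Phi(X)-\Phi(uX)\in F_k$, so \eqref{eq:delta} shows that $\rho$ preserves the filtration. The operator $s$ lowers it by one. Thus $s\rho$ has total degree zero and maps $F_kC^p$ to $F_{k-1}C^p$, so that $\id+s\rho$ has the inverse
\[
\alpha:=\sum_{k\geq0}(-s\rho)^k,
\]
the sum being finite on each element of $C^p$.

\begin{defi}
The \emph{deformed Berezinian} is the cochain $\dBer:=\alpha(\Ber)\in C^n$.
\end{defi}

These are the $s$, $t$, $\alpha$ and $\dBer$ of \cite[Section 5]{LT}, where $\rho$ is called $x$. By construction, $\dBer$ has total degree $|\g|$ and
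\begin{equation}\label{eq:leading}
\dBer\equiv\Ber \mod F_{m-1}C^n.
\end{equation}

\section{A Berezin integral on the CE complex}\label{sec:integral}

In this section all products of elements of $\g$ are taken in $\U(\g)$. The linear form $\tr_0$ vanishes on $[\gev,\gev]$, so it extends to an algebra homomorphism $\tr_0:\U(\gev)\to\bk$. By the PBW theorem, any $v\in\U(\g)$ is uniquely a sum $\sum_Jv_J\varepsilon_J$ with $v_J\in\U(\gev)$. Set $\lambda(v):=\tr_0(v_{\{1,\dots,m\}})$. Directly from the definition,
\begin{equation}\label{eq:lambda}
\lambda(\varepsilon_1\cdots\varepsilon_m)=1,\qquad \lambda(F_{m-1})=0,\qquad \lambda(uv)=\tr_0(u)\lambda(v)\quad\text{for }u\in\gev.
\end{equation}

\begin{defi}
Expand a cochain $c$ in monomials in the $x^i$ and $y^j$, and let $v\in\U(\g)$ be the coefficient of $\omega:=x^1\cdots x^n$. The \emph{integral} of $c$ is $\int c:=\lambda(v)$.
\end{defi}

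The first property of the integral is a Stokes formula.

\begin{prop}\label{prop:stokes}
For every cochain $c$ we have $\int\delta c=0$.
\end{prop}
\begin{proof}
It is enough to take $c=A\otimes v$ with $A$ a monomial of CE degree $n-1$. If $A$ contains one of the variables $y^j$, then so does every term of $\delta c$, by \eqref{eq:delta} and \eqref{eq:dCE}, and the integral is zero. Otherwise we may assume that $A=\partial\omega/\partial x^l$ for some $l$.

In this case $x^iA$ equals $\omega$ for $i=l$ and vanishes for $i\neq l$. Likewise, $x^ix^j\,\partial A/\partial x^k$ vanishes unless $k\neq l$ and $(i,j)$ is $(l,k)$ or $(k,l)$, when it equals $\omega$ or $-\omega$ respectively. The coefficient of $\omega$ in $\delta c$ is therefore
\[
e_lv-\frac12\sum_{k\neq l}(a_{lk}^k-a_{kl}^k)\,v=e_lv-\tr_0(e_l)\,v,
\]
and $\lambda$ kills it by \eqref{eq:lambda}.
\end{proof}

The second property produces the supertrace.

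\begin{prop}\label{prop:trace}
We have $\int\dBer=1$, and $\int\dBer\cdot u=\str(\ad_u)$ for all $u\in\gev$.
\end{prop}
\begin{proof}
Let $v$ be the coefficient of $\omega$ in $\dBer$. By \eqref{eq:leading}, $v\equiv\varepsilon_1\cdots\varepsilon_m$ modulo $F_{m-1}$, so $\int\dBer=\lambda(v)=1$. The derivation $[u,-]$ of $\U(\g)$ preserves $F_{m-1}$, and in $\operatorname{gr}\U(\g)$ the $\varepsilon_j$ anticommute and square to zero. Hence
\[
[u,v]\equiv\sum_j\varepsilon_1\cdots[u,\varepsilon_j]\cdots\varepsilon_m\equiv\tr_1(u)\,\varepsilon_1\cdots\varepsilon_m \mod F_{m-1}.
\]
Now \eqref{eq:lambda} gives
\[
\int\dBer\cdot u=\lambda(vu)=\lambda(uv)-\lambda([u,v])=\tr_0(u)-\tr_1(u).\qedhere
\]
\end{proof}

\section{The dualizing complex of a graded Lie algebra}\label{sec:dualizing}

It remains to check that $\dBer$ defines a cohomology class and that this class spans the cohomology.

\begin{lem}\label{lem:cocycle}
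The cochain $\dBer$ is a cocycle. Every cocycle in $C^n$ is cohomologous to a multiple of $\dBer$, and every cocycle in $C^p$ with $p\neq n$ is a coboundary.
\end{lem}
\begin{proof}
Lemma \ref{lem:koszul} and the equality $\delta=d+\rho$ give
\[
\id+s\rho=t+ds+s\delta,\qquad sd(\id+s\rho)=s\delta.
\]
The second identity says that $s\delta\alpha=sd$. The first shows that
\begin{equation}\label{eq:gauge}
\text{if $\delta w=0$ and $sw=0$, then $w=\alpha(tw)$.}
\end{equation}

The cocycle $w=\delta\dBer$ satisfies $sw=s\delta\alpha\Ber=sd\Ber=0$. Also $tw=0$, because $w\in C^{n+1}$. So $\delta\dBer=0$ by \eqref{eq:gauge}.

If $c\in C^p$ is a cocycle, then the cohomologous cocycle $w=c-\delta\alpha sc\in C^p$ satisfies $sw=sc-sdsc=0$. By \eqref{eq:gauge}, $w=\alpha(tw)$. This is a multiple of $\dBer$, and is zero if $p\neq n$.
\end{proof}

Putting this together with the two properties of the integral, we obtain \cite[Theorem 5.11]{LT}.

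\begin{theorem}\label{thm:main}
Let $\g$ be a finite-dimensional $\mathbb Z$-graded Lie algebra over a field $\bk$ of characteristic zero. Make $\bk[-|\g|]$ into a right dg $\U(\g)$-module with zero differential by setting
\[
k\cdot u=\str(\ad_u)\,k,\qquad k\in\bk[-|\g|],\ u\in\g.
\]
Then $\CE^\bullet(\g,\U(\g))$ and $\bk[-|\g|]$ are quasi-isomorphic as right dg $\U(\g)$-modules. The deformed Berezinian $\dBer=\alpha(x^1\cdots x^n\otimes\varepsilon_1\cdots\varepsilon_m)$ is a cocycle, and its class is a basis of the cohomology of $\CE^\bullet(\g,\U(\g))$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:cocycle}, the cohomology $H$ is concentrated in CE degree $n$ and is spanned by $[\dBer]$. The integral descends to $H$ by Proposition \ref{prop:stokes}, and takes the value $1$ on $[\dBer]$ by Proposition \ref{prop:trace}. So $H$ is a line, placed in total degree $|\g|$.

Write $[\dBer]\cdot u=\chi(u)[\dBer]$ with $\chi(u)\in\bk$. For even $u$, integrating both sides gives $\chi(u)=\str(\ad_u)$, by Proposition \ref{prop:trace}. An odd $u$ changes parity, so $\chi(u)=0=\str(\ad_u)$. Thus $H$ is the module $\bk[-|\g|]$ of the statement.

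Finally, let $Z^n\subset C^n$ be the space of cocycles. The action of $\U(\g)$ preserves the CE degree, so the inclusion and the projection
\[
\CE^\bullet(\g,\U(\g))\longleftarrow C^0\oplus\cdots\oplus C^{n-1}\oplus Z^n\longrightarrow H
\]
are maps of right dg $\U(\g)$-modules. Both are quasi-isomorphisms, since there is no cohomology outside CE degree $n$.
\end{proof}

\begin{rem}
In \cite{LT} the action is computed from the series $t\beta$, where $\beta=(\id+\rho s)^{-1}$. The integral is the sum of this series in closed form, which explains why no expansion was needed above. Indeed, each monomial occurring in the image of $s$ misses some $x^i$ or some $\varepsilon_j$. Rewriting a product in the PBW basis never increases the number of odd factors, so $\int sc=0$ for all $c$. Since $\id+\rho s=t+sd+\delta s$, Proposition \ref{prop:stokes} gives $\int(\id+\rho s)c=\int tc$. Replacing $c$ by $\beta c$, we find that $t\beta(c)=\big(\int c\big)\Ber$.
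\end{rem}

\subsection{The case of Lie superalgebras}
The $\mathbb Z$-grading of $\g$ served only to record the total degree of $\Ber$; every other step used just the parity and the CE degree. So Theorem \ref{thm:main} and its proof apply to a Lie superalgebra of dimension $n|m$, with $|\g|$ read as $n+m$ modulo $2$. This is the version stated in \cite[Section 5.2]{LT}.

\section{An example}\label{sec:example}

\begin{example}
Let $\g$ have basis $e_1,\varepsilon,e_2$ in degrees $0,1,2$, with
\[
[e_1,\varepsilon]=\varepsilon,\qquad [e_1,e_2]=2e_2,\qquad [\varepsilon,\varepsilon]=2e_2,\qquad [e_2,\varepsilon]=0.
\]
Then $|\g|=1$, $\tr_0(e_1)=2$ and $\tr_1(e_1)=1$, while
\[
d_{\CE}x^1=0,\qquad d_{\CE}x^2=-2x^1x^2-yy,\qquad d_{\CE}y=-x^1y.
\]
The Berezinian $\Ber=x^1x^2\otimes\varepsilon$ is not closed, since $\delta\Ber=x^1yy\otimes\varepsilon+x^1x^2y\otimes e_2$. Applying $s$ gives $s\rho\Ber=-x^1y\otimes1$, and so
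\[
\dBer=x^1x^2\otimes\varepsilon+x^1y\otimes1.
\]
The integral ignores the correction term: $\int\dBer\cdot e_1=\lambda(\varepsilon e_1)=\lambda(e_1\varepsilon)-\lambda(\varepsilon)=2-1$. So $e_1$ acts on the cohomology as the identity. This agrees with the equality
\[
\dBer\cdot e_1-\dBer=\delta(x^2\otimes\varepsilon+y\otimes1),
\]
which can be checked directly from \eqref{eq:delta}.
\end{example}

\end{document}
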